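\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{enumitem}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\id}{\mathrm{id}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\e}{\varepsilon}
\newcommand{\0}{\emptyset}
\newcommand{\sm}{\setminus}
\newcommand{\ol}{\overline}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title[Continuous decompositions of the plane]{Continuous decompositions of the plane\\into homeomorphic continua}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A continuum fills the plane if there is a continuous decomposition of the plane into copies of it. Krasinkiewicz asked whether the pseudo-arc is the only non-degenerate continuum with this property. We show that there are $2^{\aleph_0}$ others, and that they need not be arc-like. This also answers questions of Rogers and of Ingram.
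\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Throughout, a \emph{continuum} is a non-empty compact connected metric space, and \emph{maps} are continuous. Continua other than single points are called \emph{non-degenerate}. A decomposition of the plane $\R^2$ into continua is \emph{continuous} if the element containing $x$ depends continuously on $x$ in the Hausdorff metric $d_H$. We say that a continuum $X$ \emph{fills the plane} if $\R^2$ has a continuous decomposition all of whose elements are homeomorphic to $X$.

A continuum which cannot be written as the union of two proper subcontinua is \emph{indecomposable}. It is \emph{hereditarily indecomposable} if the same holds for all its subcontinua or, equivalently, if any two intersecting subcontinua are nested. A continuum is \emph{arc-like} (\emph{tree-like}) if it has maps to $[0,1]$ (to trees) with arbitrarily small fibers. The \emph{pseudo-arc} is the unique non-degenerate continuum which is both arc-like and hereditarily indecomposable \cite{bing51}. A continuum $X$ has \emph{span zero} if every continuum in $X \times X$ whose two projections are nested meets the diagonal. By \cite{davis84} this agrees with Lelek's original definition \cite{lelek64}. Arc-like continua have span zero \cite{lelek64}, and continua of span zero are tree-like (see \cite{lelek79,OT84}).

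Anderson \cite{anderson52} discovered in 1952 that the plane has a continuous decomposition into non-degenerate non-separating continua, and he announced that the elements can be taken to be pseudo-arcs. A proof that the pseudo-arc fills the plane was published by Lewis and Walsh \cite{LW78} in 1978, and Prajs \cite{prajs98} later obtained such decompositions for many locally connected plane continua. In the opposite direction, the arc does not fill the plane (Roberts \cite{roberts36}), and neither does any other decomposable continuum (Dyer \cite{dyer55}).

These results prompted the following three questions, which are recorded in Lewis's problem list \cite{lewis83}; see also \cite{pearl03}. The first is Problem 158 of the Houston Problem Book \cite{houston}.
\begin{itemize}
\item (Krasinkiewicz) If a non-degenerate continuum fills the plane, must it be the pseudo-arc?
\item (Rogers) Must a continuous decomposition of the plane into non-separating continua have a hereditarily indecomposable element?
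\item (Ingram) Can a tree-like continuum which is not arc-like fill the plane?
\end{itemize}
To our knowledge, the pseudo-arc has remained the only non-degenerate continuum known to fill the plane. The analogue of Rogers's question for continuous decompositions of irreducible continua over an arc has a negative answer, due to Mohler and Oversteegen \cite{MO87}. Towards Ingram's question, Hoehn \cite{hoehn-thesis} (see also \cite{hoehn11,hoehn13}) constructed a continuum of span zero which is not arc-like, and which has uncountably many pairwise disjoint copies in the plane.

We answer all three questions by proving:

\begin{thm}
\label{thm:main}
Let $Y$ be a continuum of span zero which has uncountably many pairwise disjoint copies in the plane. Then $Y$ embeds in a non-degenerate indecomposable continuum of span zero which fills the plane.
\end{thm}

The assumption about disjoint copies is obviously necessary.

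\begin{cor}
\label{cor:answers}
\mbox{}
\begin{enumerate}
\item Every arc-like continuum embeds in a continuum which fills the plane.
\item There are $2^{\aleph_0}$ pairwise non-homeomorphic tree-like continua which fill the plane and are not hereditarily indecomposable.
\item There is a tree-like continuum which fills the plane and is not arc-like.
\end{enumerate}
\end{cor}

Tree-like continua do not separate the plane. So the answer is no to Krasinkiewicz and Rogers, and yes to Ingram.

To prove Theorem \ref{thm:main} we select a Cantor set in each pseudo-arc of the Lewis--Walsh decomposition and replace each of its points by a copy of $Y$. The difficulty is to see that all the resulting continua are homeomorphic. For this we use the method by which Hoehn and Oversteegen classified the homogeneous \cite{HO16} and the hereditarily equivalent \cite{HO20} plane continua: one produces a separator in a product with $[0,1]$, and lifts a hereditarily indecomposable continuum into a neighborhood of it. A relative form of their method gives a uniqueness theorem (Theorem \ref{thm:unique}) for continua which need not be hereditarily indecomposable, or even arc-like.

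\section{Expansions of the pseudo-arc}
\label{sec:expansions}

Let $C = \{0,1\}^{\mathbb{N}}$ be the Cantor set, and let $Q$ be the Hilbert cube, realized as a compact convex subset of $\ell^2$. We write $N_\delta(S)$ for the open $\delta$-neighborhood of $S$ in $Q$, and $\pi_1,\pi_2$ for the projections of a product. We will often use the \emph{cut wire theorem} \cite[Theorem 5.2]{nadler92}: if $F_0,F_1$ are closed subsets of a compact metric space, and no continuum meets both of them, then the space is the union of two disjoint closed sets containing $F_0$ and $F_1$ respectively.

A subcontinuum $Y$ of $X$ is \emph{terminal} if every subcontinuum of $X$ which meets both $Y$ and $X \sm Y$ contains $Y$. Replacing points by terminal continua is a classical way to build examples; see \cite{AC59,mackowiak86}. We need the following version of it.

\begin{defn}[$Y$-expansion]
\label{defn:expansion}
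Let $X$ and $Y$ be continua and let $e: Y \times C \to X$ be an embedding. Put $A = e(Y \times C)$ and $Y_c = e(Y \times \{c\})$. We call $(X,e)$ a \emph{$Y$-expansion} (of the pseudo-arc) if
\begin{enumerate}[label=(E\arabic*)]
\item \label{E1} each $Y_c$ is terminal in $X$;
\item \label{E2} no proper subcontinuum of $X$ meets two of the sets $Y_c$;
\item \label{E3} there is a map $q$ of $X$ onto a pseudo-arc $P$ whose fibers are the sets $Y_c$ and the single points of $X \sm A$.
\end{enumerate}
\end{defn}

Note that every subcontinuum of $A$ lies in a single $Y_c$, and that $Y_c$ depends continuously on $c$. For a second expansion $(X',e')$ we write $A'$ and $Y'_c$.

\begin{lem}
\label{lem:basic}
Let $(X,e)$ be a $Y$-expansion, and let $K,L$ be subcontinua of $X$.
\begin{enumerate}
\item If $K \not\subset A$, then $K = q^{-1}(q(K))$ and $K$ is indecomposable.
\item If $K$ contains $Y_c$ and $L$ meets $Y_c$, then $K$ and $L$ are nested.
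\item If $Y$ has span zero, then so does $X$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The equality is immediate from \ref{E1}. Suppose that $K$ is non-degenerate and is the union of continua $K_1$ and $K_2$. Then $q(K)$ is non-degenerate and indecomposable, so we may assume $q(K_1) = q(K)$. Hence $K_1 \not\subset A$, and $K_1 = q^{-1}(q(K_1)) = K$.

(2) We may assume $L \not\subset Y_c$. Then both $K$ and $L$ are unions of fibers of $q$, by (1). Their images are intersecting subcontinua of $P$, and so are nested.

(3) Let $Z \subset X \times X$ be a continuum with nested projections. As $P$ has span zero, $Z$ contains a point $(x,x')$ with $q(x) = q(x')$. We may assume $x \neq x'$, so that $Z$ meets some $Y_c \times Y_c$. If $Z \subset Y_c \times Y_c$, then $Z$ meets the diagonal because $Y$ has span zero.

Otherwise let $Z_0$ be a component of $Z \cap (Y_c \times Y_c)$. By boundary bumping there are subcontinua $Z_n$ of $Z$ which properly contain $Z_0$ and converge to $Z_0$. No $Z_n$ lies in $Y_c \times Y_c$, so by \ref{E1} one of its projections contains $Y_c$. In the limit, one projection of $Z_0$ equals $Y_c$. Thus $Z_0 \subset Y_c \times Y_c$ has nested projections, and it meets the diagonal.
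\end{proof}

Span zero will be used through the next lemma. Its proof follows the compactness argument of \cite[Theorem 4]{HO16}.

\begin{lem}
\label{lem:uniform}
Let $Y$ have span zero, let $(X,e)$ be a $Y$-expansion with $X \subset Q$, and let $\e > 0$. There is $\delta \in (0,\e]$ with the following property. Suppose that $T \subset X \times N_\delta(X)$ is a continuum, and that $K = \pi_1(T)$ and $L = \pi_2(T)$ satisfy at least one of the conditions
\begin{enumerate}[label=\textup{(\alph*)}]
\item \label{Ua} $K = X$;
\item \label{Ub} $A \subset N_\delta(L)$;
\item \label{Uc} $K \subset N_\delta(L)$;
\item \label{Ud} $Y_c \subset K$ and $L \cap N_\delta(Y_c) \neq \0$ for some $c \in C$.
\end{enumerate}
Then $\|x - z\| < \e$ for some $(x,z) \in T$.
\end{lem}

\begin{proof}
If not, there are counterexamples $T_n$ for a sequence $\delta_n \to 0$. Passing to a subsequence, we may assume that they all satisfy the same condition and converge to a continuum $T \subset X \times X$. In case \ref{Ud} we may also assume that the associated points $c_n$ converge. The continuum $T$ misses the diagonal.

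Its projections $K$ and $L$ are nested. This is clear in cases \ref{Ua} and \ref{Uc}. In case \ref{Ub} we have $A \subset L$, so $L = X$ by \ref{E2}. In case \ref{Ud} it follows from Lemma \ref{lem:basic}(2). This contradicts Lemma \ref{lem:basic}(3).
\end{proof}

We call such a number $\delta \in (0,\e]$ \emph{admissible} for $X$ and $\e$. If $\e > \diam Q$, then $\delta = \e$ is admissible.

\section{Separators}
\label{sec:separators}

The goal of this section is to show that a continuum $Y$ of span zero has at most one expansion. We will construct approximate maps back and forth between two expansions $X$ and $X'$. To go from $X$ to $X'$ we run a path $\alpha$ close to $X'$, and try to send each $x \in X$ to a point $\alpha(t)$. The acceptable pairs $(x,t)$ form a separator in $X \times [0,1]$, and away from $A$ we can choose $t$ continuously by the following theorem of Hoehn and Oversteegen.

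\begin{thm}[\cite{HO20}, Theorem 6]
\label{thm:lift}
Let $P$ be a hereditarily indecomposable continuum, $G$ a graph, and $f: P \to G$ a map. If an open set $U \subset G \times (0,1)$ separates $G \times \{0\}$ from $G \times \{1\}$ in $G \times [0,1]$, then there is a map $\tau: P \to (0,1)$ with $(f(x),\tau(x)) \in U$ for all $x \in P$.
\end{thm}

\begin{lem}
\label{lem:section}
Let $(X,e)$ be a $Y$-expansion and let $B \subset X \sm A$ be compact. If $E_0 \supset X \times \{0\}$ and $E_1 \supset X \times \{1\}$ are disjoint closed subsets of $X \times [0,1]$, then there is a map $\tau: B \to [0,1]$ whose graph misses $E_0 \cup E_1$.
\end{lem}

\begin{proof}
By means of $q$, regard $B$ as a closed subset of the pseudo-arc $P$. Take a map $\varphi: P \times [0,1] \to [0,1]$ which, for $j = 0,1$, equals $j$ on $P \times \{j\}$ and on $E_j \cap (B \times [0,1])$. Choose $\gamma > 0$ so that $|\varphi(x,t) - \varphi(x',t)| < \frac14$ for all $t$ whenever $x$ and $x'$ are within distance $\gamma$.

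Since $P$ is arc-like, there are a map $f$ of $P$ onto an arc $G$ and a finite cover of $G$ by non-empty open sets $W_i$ with $\diam f^{-1}(W_i) < \gamma$. Pick $x_i \in f^{-1}(W_i)$ and a partition of unity $\{\lambda_i\}$ subordinate to this cover, and put
\[ \psi(s,t) = \sum_i \lambda_i(s)\, \varphi(x_i,t) .\]
Then $\psi(s,0) = 0$, $\psi(s,1) = 1$ and $|\psi(f(x),t) - \varphi(x,t)| < \frac14$. Apply Theorem \ref{thm:lift} to $U = \{\frac14 < \psi < \frac34\}$. The resulting map $\tau$ satisfies $0 < \varphi(x,\tau(x)) < 1$ for all $x$, so its restriction to $B$ is as required.
\end{proof}

On $A$ we cannot lift in this way, but there the map to $X'$ is already prescribed. The point of the next proof is to thin out the separator over $A$, so that \emph{every} lift nearly agrees with the prescribed map close to $A$. It is essential that $\eta$ may be chosen after $\delta$ and $f$.

\begin{lem}
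\label{lem:inverse}
Let $Y$ have span zero, and let $(X,e)$ and $(X',e')$ be $Y$-expansions in $Q$. Let $\delta$ be admissible for $X$ and $\e$, and let $f: Q \to Q$ be a map with $f \circ e' = e$ and $f(X') \subset N_\delta(X)$. Then for every $\eta > 0$ there is a map $g: Q \to Q$ such that
\[ g \circ e = e', \qquad g(X) \subset N_{2\eta}(X'), \qquad \|f(g(x)) - x\| < 2\e \textrm{ for all } x \in X .\]
\end{lem}

\begin{proof}
After decreasing $\eta$ we have
\begin{equation}
\label{eq:eta}
f(N_\eta(X')) \subset N_\delta(X), \qquad \|f(z) - f(z')\| < \delta \textrm{ whenever } \|z - z'\| < \eta .
\end{equation}
Let $\delta' \leq \eta$ be admissible for $X'$ and $\eta$. Extend $e' \circ e^{-1}: A \to A'$ to a map $\sigma: Q \to Q$. Then $f(\sigma(x)) = x$ for $x \in A$.

\medskip
\emph{Step 1: the path.} Partition $C$ into non-empty clopen sets $C_1,\ldots,C_k$ such that $d_H(Y'_c,Y'_d) < \delta'/2$ whenever $c$ and $d$ lie in the same $C_i$. Put $A_i = e(Y \times C_i)$, and fix disjoint non-degenerate intervals $J_i = [a_i,b_i] \subset (0,1)$. The open $r$-neighborhood of a continuum in $Q$ is path connected for every $r > 0$. Hence there is a path $\alpha: [0,1] \to N_{\delta'}(X')$ with
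\begin{equation}
\label{eq:alpha}
d_H(\alpha(J_i), Y'_c) < \delta' \quad \textrm{for all $i$ and all } c \in C_i .
\end{equation}
By \eqref{eq:eta}, $\beta = f \circ \alpha$ is a path in $N_\delta(X)$, and
\begin{equation}
\label{eq:beta}
d_H(\beta(J_i), Y_c) < \delta \quad \textrm{for all $i$ and all } c \in C_i .
\end{equation}
Our separator will avoid the compact sets
\begin{align*}
O &= \{(x,t) \in X \times [0,1]: \|x - \beta(t)\| \geq \e\}, \\
O_i &= \{(x,t) \in A_i \times J_i: \|\sigma(x) - \alpha(t)\| \geq \eta\} .
\end{align*}
Since $\delta \leq \e$, it follows from \eqref{eq:eta} that $O \cap (A_i \times J_i) \subset O_i$.

\medskip
\emph{Step 2: separating over $A$.} Suppose that a continuum $T \subset O_i$ meets both $A_i \times \{a_i\}$ and $A_i \times \{b_i\}$. Then $\pi_2(T) = J_i$, and $\pi_1(T) \subset Y_c$ for some $c \in C_i$. By \eqref{eq:alpha}, $(\sigma \times \alpha)(T)$ satisfies condition \ref{Uc} of Lemma \ref{lem:uniform} for $X'$ and $\delta'$. This contradicts $T \subset O_i$.

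So, by the cut wire theorem, $O_i$ is the union of disjoint closed sets $O_i^0$ and $O_i^1$, where $O_i^0$ misses $A_i \times \{b_i\}$ and $O_i^1$ misses $A_i \times \{a_i\}$. Define
\begin{align*}
D_0 &= (X \times \{0\}) \cup \bigcup_i \big( (A_i \times [0,a_i]) \cup O_i^0 \big), \\
D_1 &= (X \times \{1\}) \cup \bigcup_i \big( (A_i \times [b_i,1]) \cup O_i^1 \big) .
\end{align*}
These sets are closed and disjoint, and their union contains $O \cap (A \times [0,1])$.

\medskip
\emph{Step 3: separating over $X$.} We claim that no continuum $T \subset O$ meets both $D_0$ and $D_1$. Suppose that $T$ does, and put $K = \pi_1(T)$ and $L = \beta(\pi_2(T))$. Being connected, $T$ is not contained in $D_0 \cup D_1$, so $K \not\subset A$. There are three cases.
\begin{itemize}
\item $K$ meets two of the sets $Y_c$. Then $K = X$ by \ref{E2}, which is condition \ref{Ua}.
\item $K$ misses $A$. Then $T$ meets $X \times \{0\}$ and $X \times \{1\}$, so $L = \beta([0,1])$. By \eqref{eq:beta}, condition \ref{Ub} holds.
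\item $K$ meets exactly one $Y_c$, say with $c \in C_i$. Then $Y_c \subset K$ by \ref{E1}. Every $(x,t) \in T \cap D_0$ has $t \leq b_i$, and every $(x,t) \in T \cap D_1$ has $t \geq a_i$. Hence the interval $\pi_2(T)$ meets $J_i$. By \eqref{eq:beta}, condition \ref{Ud} holds.
\end{itemize}
In each case Lemma \ref{lem:uniform}, applied to $(\id \times \beta)(T)$, contradicts $T \subset O$. This proves the claim.

Therefore $O$ is the union of disjoint closed sets $O^0 \supset O \cap D_0$ and $O^1 \supset O \cap D_1$. The compact sets $D_0 \cup O^0$ and $D_1 \cup O^1$ are disjoint, so they have disjoint closed neighborhoods $E_0$ and $E_1$ in $X \times [0,1]$. Let $S$ be the closure of the complement of $E_0 \cup E_1$. Then $S$ is compact and misses $O \cup D_0 \cup D_1$.

\medskip
\emph{Step 4: lifting and gluing.} If $(x,t) \in S$ and $x \in A_i$, then $t \in J_i$ and $(x,t) \notin O_i$, so $\|\sigma(x) - \alpha(t)\| < \eta$. As $S$ is compact, there is an open neighborhood $V$ of $A$ in $X$ such that
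\begin{equation}
\label{eq:thin}
\|\sigma(x) - \alpha(t)\| < \eta \quad \textrm{whenever $x \in V$ and } (x,t) \in S .
\end{equation}
Shrinking $V$, we may also assume that $\sigma(x) \in N_\eta(X')$ and $\|f(\sigma(x)) - x\| < \e$ for $x \in V$.

Choose an open set $W \subset X$ with $A \subset W \subset \ol{W} \subset V$, and a map $\lambda: X \to [0,1]$ equal to $1$ on $\ol{W}$ and to $0$ outside $V$. Lemma \ref{lem:section} provides a map $\tau: X \sm W \to [0,1]$ whose graph lies in $S$. Put
\[ g(x) = \begin{cases}
\sigma(x) & \textrm{if } x \in \ol{W}, \\
\lambda(x)\, \sigma(x) + (1 - \lambda(x))\, \alpha(\tau(x)) & \textrm{if } x \in X \sm W .
\end{cases} \]
The two formulas agree where both apply, so $g: X \to Q$ is continuous. Extend it to a map $g: Q \to Q$. Clearly $g \circ e = e'$.

If $x \in X \sm V$, then $g(x) = \alpha(\tau(x)) \in N_\eta(X')$, and $\|f(g(x)) - x\| < \e$ because $S$ misses $O$. If $x \in V$, then $\|g(x) - \sigma(x)\| < \eta$ by \eqref{eq:thin}. So in this case $g(x) \in N_{2\eta}(X')$, and \eqref{eq:eta} gives $\|f(g(x)) - x\| < \delta + \e \leq 2\e$.
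\end{proof}

We now iterate Lemma \ref{lem:inverse}, in the manner of Mioduszewski's approximately commuting diagrams \cite{mioduszewski63}. When $Y$ is a point, the result is a version for Cantor sets of Lehner's theorem \cite{lehner61} on finite sets of points in distinct composants of the pseudo-arc.

\begin{thm}
\label{thm:unique}
Let $Y$ be a continuum of span zero. For any two $Y$-expansions $(X,e)$ and $(X',e')$ there is a homeomorphism $h: X \to X'$ with $h \circ e = e'$.
\end{thm}

\begin{proof}
Embed $X$ and $X'$ in $Q$. Let $(X_n,e_n)$ stand for $(X,e)$ if $n$ is even, and for $(X',e')$ if $n$ is odd. We construct numbers $\e_n > 0$, numbers $\delta_n$ admissible for $X_n$ and $\e_n$, and maps $f_n: Q \to Q$, such that for all $n \geq 0$:
\begin{enumerate}[label=(\roman*)]
\item \label{B1} $f_n \circ e_{n+1} = e_n$ and $f_n(X_{n+1}) \subset N_{\delta_n}(X_n)$;
\item \label{B2} $\e_{n+1} \leq \e_n/2$, and $\|f_n(z) - f_n(z')\| < \e_n$ whenever $\|z - z'\| \leq 4\e_{n+1}$;
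\item \label{B3} $\|f_n(f_{n+1}(z)) - z\| < 2\e_n$ for all $z \in N_{\e_{n+2}}(X_n)$.
\end{enumerate}
Start with $\e_0 = \delta_0 > \diam Q$ and any extension $f_0$ of $e \circ (e')^{-1}$. Suppose that $f_n$ has been chosen and that, if $n \geq 1$, the inequality in \ref{B3} for $n-1$ holds on $X_{n-1}$. By compactness we can choose $\e_{n+1}$ so small that \ref{B2} holds for $n$ and, if $n \geq 1$, \ref{B3} holds for $n-1$. Choose an admissible $\delta_{n+1}$, and apply Lemma \ref{lem:inverse} to $f_n$ with $2\eta = \delta_{n+1}$. We get a map $f_{n+1}$ which satisfies \ref{B1}, and for which the inequality in \ref{B3} for $n$ holds on $X_n$. This completes the construction.

Let $x \in X_{n+1}$ and $z = f_{n+2}(x)$. Then $z \in N_{\e_{n+2}}(X_n)$ by \ref{B1}, and $\|f_{n+1}(z) - x\| < 2\e_{n+1}$ by \ref{B3}. Hence
\[ \|f_{n+2}(x) - f_n(x)\| \leq \|z - f_n(f_{n+1}(z))\| + \|f_n(f_{n+1}(z)) - f_n(x)\| < 3\e_n .\]
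So $f_n, f_{n+2}, f_{n+4}, \ldots$ converge uniformly on $X_{n+1}$ to a map $h_n: X_{n+1} \to X_n$. This map is within $4\e_n$ of $f_n$, satisfies $h_n \circ e_{n+1} = e_n$, and depends only on the parity of $n$. For $x \in X_n$,
\begin{align*}
\|h_n(h_{n+1}(x)) - x\| &\leq 4\e_n + \|f_n(h_{n+1}(x)) - f_n(f_{n+1}(x))\| + \|f_n(f_{n+1}(x)) - x\| \\
&< 7\e_n .
\end{align*}
Letting $n \to \infty$ through even and through odd values shows that $h_0$ and $h_1$ are mutually inverse. Take $h = h_1$.
\end{proof}

\section{Cantor sets and twists in the plane}
\label{sec:plane}

In view of Theorem \ref{thm:unique}, it remains to decompose the plane continuously into $Y$-expansions. Recall Moore's theorem \cite{moore25}: the quotient of the plane by an upper semicontinuous decomposition into non-separating continua is again a plane. Applied to the decomposition of Lewis and Walsh \cite{LW78}, it yields a proper onto map $\rho: \R^2 \to \R^2$ whose fibers
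\[ P_p = \rho^{-1}(p) \]
are pseudo-arcs depending continuously on $p$. We fix $\rho$, and use nothing else about it.

A \emph{composant} of a continuum is the union of all proper subcontinua through a given point. A non-degenerate indecomposable continuum has uncountably many composants, and they are dense and pairwise disjoint \cite{nadler92}. Mazurkiewicz \cite{mazurkiewicz27} showed that it contains a Cantor set meeting each composant at most once. We need such Cantor sets in all the fibers simultaneously, and we find them by a category argument of the type used by Mycielski \cite{mycielski64}.

\begin{lem}
\label{lem:cantor}
There is a closed set $F \subset \R^2$, homeomorphic to $\Z \times C$, such that for every $p$ the set $F \cap P_p$ is a Cantor set which meets each composant of $P_p$ at most once.
\end{lem}

\begin{proof}
Binary expansions give a proper finite-to-one map $\kappa_0$ of $M_0 = (\Z \times C)^2$ onto $\R^2$. Let $M = M_0 \times C$, and define $\kappa: M \to \R^2$ by $\kappa(v,c) = \kappa_0(v)$. Then $M$ is homeomorphic to $\Z \times C$, the map $\kappa$ is proper, and its fibers are Cantor sets. Let $\mathcal{S}$ be the space of all maps $s: M \to \R^2$ with $\rho \circ s = \kappa$. It is completely metrizable in the compact-open topology.

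By Michael's theorem \cite{michael56}, a lower semicontinuous function from a zero-dimensional separable metric space to the non-empty closed subsets of $\R^2$ has a continuous selection, whose value at one point may be prescribed. Thus for every $u \in M$ and $x \in P_{\kappa(u)}$ there is $s \in \mathcal{S}$ with $s(u) = x$.

For $j \geq 1$, let $R_j$ be the set of all pairs $(x,x')$ such that, for some $p$, both $x$ and $x'$ lie in a continuum $L \subset P_p$ with $d_H(L,P_p) \geq 1/j$. Since $P_p$ varies continuously, $R_j$ is closed in $\R^2 \times \R^2$. A pair belongs to $\bigcup_j R_j$ exactly when its two points lie in the same composant of some fiber. For disjoint compact open sets $B,B' \subset M$, the set
\[ \mathcal{U}(B,B',j) = \{s \in \mathcal{S}: (s(B) \times s(B')) \cap R_j = \0\} \]
is open in $\mathcal{S}$. We show that it is dense.

Let $s \in \mathcal{S}$ and $\gamma > 0$. Partition $B$ into finitely many compact open boxes $G \times H \subset M_0 \times C$ whose images under $s$ have diameter less than $\gamma$. On each box fix $c_0 \in H$, and replace $s(v,c)$ by $s(v,c_0)$. The new map, still called $s$, belongs to $\mathcal{S}$. As $\kappa_0$ is finite-to-one, $s(B)$ now meets each $P_p$ in a finite set.

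Given $u \in B'$, we can therefore choose $x \in P_{\kappa(u)}$ with $\|x - s(u)\| < \gamma$ in a composant which misses $s(B)$. Take $s_u \in \mathcal{S}$ with $s_u(u) = x$. Since $s(B)$ is compact and $R_j$ is closed, all $u'$ in some neighborhood of $u$ satisfy
\[ \|s_u(u') - s(u')\| < \gamma \quad \textrm{and} \quad (s(B) \times \{s_u(u')\}) \cap R_j = \0 .\]
Partition $B'$ into finitely many compact open sets, each contained in one of these neighborhoods, and on each of them replace $s$ by the corresponding $s_u$. The result is a member of $\mathcal{U}(B,B',j)$ within $\gamma$ of the original map.

There are only countably many triples $(B,B',j)$, so by Baire's theorem some $s$ lies in all of the sets $\mathcal{U}(B,B',j)$. This $s$ never takes two distinct points into the same composant of a fiber. In particular it is one-to-one. It is proper because $\kappa$ is, so it is a closed embedding. The set $F = s(M)$ is as required, since $F \cap P_p = s(\kappa^{-1}(p))$.
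\end{proof}

Next we replace the points of $F$ by copies of $Y$. If this is done carelessly, the copies may fail to be terminal and the decomposition may cease to be continuous. We prevent both by twisting the plane around $F$.

\begin{lem}
\label{lem:twist}
Let $Y$ be as in Theorem \ref{thm:main} and $F$ as in Lemma \ref{lem:cantor}. There are an embedding $e: Y \times F \to \R^2$ and a proper onto map $m: \R^2 \to \R^2$ with the following properties, where $Y_c = e(Y \times \{c\})$.
\begin{enumerate}
\item $m^{-1}(c) = Y_c$ for $c \in F$, and all other fibers of $m$ are single points.
\item Suppose that continua $L_n$, each contained in a fiber of $\rho \circ m$, converge to a continuum $L$. If $L$ meets both $Y_c$ and $\R^2 \sm Y_c$, then $Y_c \subset L$.
\end{enumerate}
\end{lem}

\begin{proof}
Some closed disk contains uncountably many disjoint copies of $Y$, and hence, by van Douwen's theorem \cite{vandouwen93}, a copy of $Y \times C$. Translates of this copy give a closed embedding $e: Y \times F \to \R^2$. The continua $Y_c$ are tree-like, so they have empty interior and do not separate the plane. By Moore's theorem, collapsing each of them to a point defines a proper onto map $m_0: \R^2 \to \R^2$.

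The function $c \mapsto m_0(Y_c)$ is a homeomorphism of $F$ onto a closed subset of the plane. Adding the point at infinity makes it a homeomorphism between two Cantor sets in the $2$-sphere, and any such homeomorphism extends to the sphere \cite[Chapter 13]{moise77}. Thus we may assume that $m_0$ satisfies (1). Note that $m_0$ is a homeomorphism over $\R^2 \sm F$.

As $F$ is closed and zero-dimensional, we can choose inductively, for $j \geq 1$, a locally finite family $\mathcal{D}_j$ of disjoint closed topological disks of diameter less than $1/j$ whose interiors cover $F$. For each $D \in \mathcal{D}_j$ we choose a closed annulus $H_D \subset D \sm F$ which is a collar of $\partial D$, and we require that each member of $\mathcal{D}_{j+1}$ lie in $D \sm H_D$ for some $D \in \mathcal{D}_j$. All the annuli $H_D$ are then pairwise disjoint.

Fix one of the disks $D$. Give $H_D$ coordinates $(\theta,r) \in (\R/\Z) \times [0,1]$, and transfer them by $m_0$ to the annulus $H'_D = m_0^{-1}(H_D)$. A \emph{crossing} is a continuum in $H'_D$ which meets both boundary circles. Let $\mathcal{L}$ be the family of those continua in $H'_D$ which either are straight line segments or lie in a fiber of $\rho \circ m_0$. This family is compact. Each member is arc-like, so $\theta$ lifts to a real-valued map on it, and hence on a neighborhood of it in $H'_D$. By compactness there is a number $w$ which bounds the oscillation of these lifts on all members of $\mathcal{L}$. Choose an integer $N > 2w + 1$, and let
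\[ t_D(\theta,r) = (\theta + Nr, r) .\]
This twist fixes both boundary circles pointwise.

We claim that if $L_0$ and $I$ are crossings in $\mathcal{L}$, and $I$ is a segment, then
\begin{equation}
\label{eq:meet}
t_D(L_0) \cap I \neq \0 .
\end{equation}
Indeed, a lift of $t_D(L_0)$ to $\R \times [0,1]$ contains two points whose first coordinates differ by at least $N - w > w + 1$. Some lift of $I$ has all its first coordinates strictly between these two values. That lift is an arc joining the two edges of the strip, so it separates the two points. This gives \eqref{eq:meet}.

Define $h: \R^2 \to \R^2$ to be $t_D$ on each annulus $H_D$, and the identity elsewhere. Using only the disks of $\mathcal{D}_1,\ldots,\mathcal{D}_j$ gives a homeomorphism within $1/j$ of $h$, and the same is true for $h^{-1}$. So $h$ is a homeomorphism. It fixes $F$ pointwise and preserves every $D$ and every $H_D$. Put $m = h^{-1} \circ m_0$. Then (1) holds. Moreover, a crossing of $H'_D$ which lies in a fiber of $\rho \circ m$ has the form $t_D(L_0)$ for a crossing $L_0 \in \mathcal{L}$. By \eqref{eq:meet}, it meets every straight crossing of $H'_D$.

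To prove (2), let $y \in Y_c$ and $\gamma > 0$. Pick $z \in L \sm Y_c$, and pick $y' \notin Y_c$ with $\|y - y'\| < \gamma$. Choose one of our disks $D$ which contains $c$ but neither $m(z)$ nor $m(y')$. The segment $\ol{yy'}$ meets both of the open sets $m^{-1}(D \sm H_D)$ and $m^{-1}(\R^2 \sm D)$, and so does $L_n$ for large $n$. By the cut wire theorem, each of these continua contains a crossing of $H'_D$. Hence $L_n$ meets $\ol{yy'}$ for large $n$, and $y$ is within $\gamma$ of $L$. Since $\gamma$ was arbitrary, $y \in L$.
\end{proof}

\section{Proof of main result}
\label{sec:main}

Combining the two lemmas of Section \ref{sec:plane} gives the decomposition we need.

\begin{thm}
\label{thm:decomposition}
Let $Y$ be as in Theorem \ref{thm:main}. Then there is a continuous decomposition of the plane each element of which is a $Y$-expansion.
\end{thm}

\begin{proof}
Take $F$, $e$ and $m$ from Lemmas \ref{lem:cantor} and \ref{lem:twist}, and put $X_p = m^{-1}(P_p)$ for $p \in \R^2$. These sets partition the plane. They are continua, because $m$ is proper and has connected fibers.

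Identify the Cantor set $F \cap P_p$ with $C$, so that $e$ restricts to an embedding of $Y \times C$ in $X_p$. The restriction of $m$ to $X_p$ satisfies \ref{E3}. Lemma \ref{lem:twist}(2), applied to constant sequences, gives \ref{E1}. If a continuum $L \subset X_p$ meets two of the sets $Y_c$, then $m(L)$ meets two composants of $P_p$, so $m(L) = P_p$. Then $L = X_p$ by \ref{E1}, which proves \ref{E2}. Thus $X_p$ is a $Y$-expansion.

Now let $p_n \to p$. The continua $X_{p_n}$ lie in a common compact set, since $\rho \circ m$ is proper. Let $L$ be the limit of a convergent subsequence of them. As $P_{p_n} \to P_p$, we have $m(L) = P_p$. So $L$ is contained in $X_p$ and meets every fiber of $m$ in $X_p$. By Lemma \ref{lem:twist}(2) it contains each of these fibers, and so $L = X_p$. Hence $X_{p_n} \to X_p$, and the decomposition is continuous.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
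By Theorem \ref{thm:unique}, all elements of the decomposition in Theorem \ref{thm:decomposition} are homeomorphic to a single $Y$-expansion $X$. So $X$ fills the plane. It is non-degenerate and contains a copy of $Y$, and by Lemma \ref{lem:basic} it is indecomposable and has span zero.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:answers}]
(1) An arc-like continuum has span zero, and by a theorem of Roberts \cite{roberts30} it has uncountably many disjoint copies in the plane. So Theorem \ref{thm:main} applies.

(2) Let $Y$ be arc-like and decomposable, and let $X$ be its expansion. Then $X$ fills the plane and is not hereditarily indecomposable. It is tree-like because it has span zero. By Lemma \ref{lem:basic}(1), the maximal decomposable subcontinua of $X$ are exactly the sets $Y_c$. Hence $X$ determines $Y$ up to homeomorphism.

It remains to recall that there are $2^{\aleph_0}$ such continua $Y$. Given $S \subset \mathbb{N}$, join pseudo-arcs $Z_1,Z_2,\ldots$ end to end, using points of different composants as the two ends of each. Insert an arc between $Z_n$ and $Z_{n+1}$ precisely when $n \in S$. Let the pieces converge to a point, and add that point. The result is arc-like and decomposable. Its maximal non-degenerate indecomposable subcontinua are the $Z_n$, and their order is determined by the topology. So $S = \{n: Z_n \cap Z_{n+1} = \0\}$ is a topological invariant.

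(3) Apply Theorem \ref{thm:main} to Hoehn's continuum $Y$ \cite{hoehn-thesis}, which has span zero, has uncountably many disjoint copies in the plane, and is not arc-like. The resulting continuum fills the plane and is tree-like. It is not arc-like, because it contains a copy of $Y$.
\end{proof}

\end{document}
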